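\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,includeheadfoot,margin=2.54cm]{geometry}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Finite groups of birational selfmaps without minimal models]{The rank bound for finite abelian groups of birational selfmaps, without minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
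Let $X$ be a projective variety of dimension $n$ over an algebraically closed field of characteristic zero. Golota proved that if $(\ZZ/N\ZZ)^r$ embeds into $\Bir(X)$ for infinitely many $N$, then $r \leqslant 2n$, and that equality forces $X$ to be birational to an abelian variety. We give a short proof which needs neither the minimal model program, nor boundedness of Fano varieties, nor a fixed point theorem. It bounds the order of an arbitrary finite subgroup of $\Bir(X)$ in terms of its exponent.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the size of finite groups acting birationally on a fixed projective variety. Its subject is the following theorem of A.~Golota \cite[Theorem 1.5]{Gol22}. It answers a question of I.~Mundet i Riera, who had treated automorphisms of compact K\"ahler manifolds \cite[Theorem 1.9]{Mun21}.

\begin{theorem}\label{Main}
Let $X$ be a projective variety of dimension $n$ over an algebraically closed field of characteristic zero. If $(\ZZ/N\ZZ)^r$ embeds into $\Bir(X)$ for a fixed $r$ and infinitely many $N$, then $r \leqslant 2n$. If moreover $r = 2n$, then $X$ is birational to an abelian variety.
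\end{theorem}

For prime $N$ the inequality is due to J.~Xu \cite[Section 2]{Xu18}. Both authors use the maximal rationally connected (MRC) fibration to split the problem into a non-uniruled and a rationally connected case, and both cases then rest on the minimal model program \cite{BCHM10}. In the non-uniruled case one passes to a quasi-minimal model, as constructed by Yu.~Prokhorov and C.~Shramov \cite{PS14}. In the rationally connected case one applies their fixed point theorem \cite{PS16}, which also needs C.~Birkar's boundedness theorem \cite{Bir21}.

The second case has since become easier. Building on work of O.~Haution \cite{Hau19} and J.~Xu \cite{Xu20}, J.~Koll\'ar and Z.~Zhuang \cite[Proposition 8]{KZ24} found small orbits of abelian $p$-groups by representing Chern numbers by invariant zero-cycles; see \cite{Hau26} for non-abelian $p$-groups. Their result can replace Birkar's theorem here. It gives no information when $\chi(\OO_X) = 0$, and all the treatments of the non-uniruled case that we know still use the minimal model program.

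Our goal is a short proof in which that program plays no part. We estimate orders instead of ranks, so that passing to an extension of groups amounts to multiplying two inequalities.

\begin{theorem}\label{Order}
Let $X$ be a projective variety of dimension $n$ over an algebraically closed field of characteristic zero. Put $e(X) = 2n$ if $X$ is birational to an abelian variety, and $e(X) = 2n-1$ otherwise. There is a constant $c(X)$ such that, for every $N \geqslant 1$ and every finite subgroup $G \subset \Bir(X)$ of exponent dividing $N$,
$$|G| \leqslant c(X)\, N^{e(X)}.$$
\end{theorem}

Theorem \ref{Main} follows, since $N^r \leqslant c(X)N^{e(X)}$ for infinitely many $N$ implies $r \leqslant e(X)$.

We keep the MRC fibration from \cite{Xu18, Gol22} and replace the arguments for the two cases. For a non-uniruled variety we stay on an arbitrary smooth model and let $\Bir(X)$ act on divisor classes \emph{modulo the contracted divisors}. One linear inequality shows that the kernel of this action has bounded degree, so that Weil's classical regularization theorem applies to it. In place of the existence of a quasi-minimal model, this uses only the weaker fact that $K_X$ is pseudoeffective. For a rationally connected variety we use the Todd genus, as in \cite{KZ24}, but we do not look for fixed points. The $N$-th power of an equivariant line bundle descends to the quotient by $G$, and this alone shows that $|G|$ divides $N^n$ times a universal constant. The theorem of Graber, Harris and Starr and the results of \cite{Mun21} are not needed either. We do not consider the conditional K\"ahler analogue \cite[Theorem 1.6]{Gol22}.

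The note is arranged as follows. Section 2 states the general results that we quote. In subsection 3.1 we study contracted divisors. Subsections 3.2 and 3.3 deal with non-uniruled and rationally connected varieties, and subsection 3.4 completes the proof of Theorem \ref{Order}.

\section{Preliminaries}

\subsection{Conventions and terminology}
Varieties are irreducible and reduced. The ground field is $\CC$ until the last step of subsection 3.4. We freely use resolution of singularities and of indeterminacies, and the Hirzebruch--Riemann--Roch formula.

For a projective variety $X$, let $N^1(X)$ be the finite-dimensional $\QQ$-vector space of $\QQ$-Cartier divisors modulo numerical equivalence $\equiv$. Suppose that $X$ is smooth of dimension $n \geqslant 1$. Given $g \in \Bir(X)$, choose birational morphisms $p, q \colon W \to X$ from a smooth projective variety with $q = g \circ p$. The operator $g^* = p_*q^*$ acts on divisors and on $N^1(X)$, and does not depend on $W$. The \emph{degree} of $g$ with respect to a fixed very ample divisor $H$ is
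$$\deg(g) = g^*H \cdot H^{n-1}.$$

\subsection{Uniruled varieties and the MRC fibration}
We need one fact about non-uniruled varieties \cite[Corollary 0.3]{BDPP13}, and one about uniruled varieties, due to Campana and to Koll\'ar, Miyaoka and Mori \cite[IV.5.4, IV.5.5]{Kol96}.

\begin{theorem}\label{psef}
If a smooth projective variety $X$ is not uniruled, then $K_X$ is pseudoeffective. Thus for $H$ ample and $\varepsilon > 0$ rational, $K_X + \varepsilon H$ is numerically equivalent to an effective $\QQ$-divisor.
\end{theorem}

\begin{theorem}\label{mrc}
If a smooth projective variety $X$ is uniruled, then there is a dominant rational map $f \colon X \dashrightarrow B$ to a projective variety, whose general fiber is smooth, projective, rationally connected and of positive dimension, and which is equivariant with respect to a homomorphism $\Bir(X) \to \Bir(B)$.
\end{theorem}

\subsection{Group actions}
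The regularization theorem of A.~Weil \cite{Wei55} will be used in the form given in \cite[Theorem 2.5]{Can14}; see also \cite{Yan24}.

\begin{theorem}\label{weil}
Let $X$ be a smooth projective variety, and let $\Gamma \subset \Bir(X)$ be a subgroup on which the degree is bounded. Then there is a birational map from $X$ to a projective variety $Y$ which conjugates $\Gamma$ into $\Aut(Y)$.
\end{theorem}

For a finite group $\Gamma$ we may take $Y$ smooth, by equivariant resolution. We also recall three standard facts.
\begin{itemize}
\item[(a)] The orders of the finite subgroups of $\mathrm{GL}_m(\QQ)$ are bounded in terms of $m$ (Minkowski; see \cite[Theorem 1]{Ser07}).
\item[(b)] The automorphisms of a projective variety $Y$ acting trivially on $N^1(Y)$ form an algebraic group with finitely many components. Indeed, their graphs all have the same Hilbert polynomial.
\item[(c)] A connected algebraic group which contains neither $\mathbb{G}_a$ nor $\mathbb{G}_m$ is an abelian variety (a consequence of Chevalley's structure theorem).
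\end{itemize}

\section{Main results}

\subsection{Contracted divisors}
Let $X$ be a smooth projective variety of dimension $n \geqslant 1$. A prime divisor is \emph{contracted} by $g \in \Bir(X)$ if $g$ sends its generic point to a point of codimension at least two. Let $\EE$ be the set of prime divisors contracted by at least one element of $\Bir(X)$, and let $V \subset N^1(X)$ be the span of their classes.

\begin{lemma}\label{action}
The operators $g^*$ preserve $V$ and define a right action of $\Bir(X)$ on $N^1(X)/V$.
\end{lemma}

\begin{proof}
Regard prime divisors as valuations of $\CC(X)$. A prime divisor lies outside $\EE$ exactly when its whole $\Bir(X)$-orbit consists of prime divisors on $X$. Hence $\Bir(X)$ permutes the prime divisors $P \notin \EE$. Every $g$ is a local isomorphism at the generic point of such a $P$, so the coefficient of $P$ in $g^*D$ equals the coefficient of $g(P)$ in $D$. Therefore $g^*$ preserves the space of $\QQ$-divisors with components in $\EE$, and $(gh)^* = h^*g^*$ modulo this space. It remains to pass to numerical classes.
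\end{proof}

The next lemma adapts an argument from \cite[Section 4]{PS14}, where a contracted divisor is covered by $K$-negative curves supplied by the minimal model program. For us the lines in a blow-up are enough.

\begin{lemma}\label{form}
For each $E \in \EE$ there is a linear form $\lambda \colon N^1(X) \to \QQ$ such that $\lambda(K_X) < 0$, and $\lambda(D) \geqslant 0$ for every effective $\QQ$-divisor $D$ not containing $E$.
\end{lemma}

\begin{proof}
Let $g$ contract $E$. Resolve $g^{-1}$ by a sequence of blow-ups
$$q \colon W = W_l \to \cdots \to W_0 = X$$
with smooth irreducible centers of codimension at least two, so that $p = g^{-1} \circ q$ is a morphism. The strict transform $\widetilde{E} \subset W$ of $E$ under $p$ is $q$-exceptional. So for some $j$ it is the strict transform, under $s \colon W \to W_j$, of the exceptional divisor $E'$ of $W_j \to W_{j-1}$.

The lines in the fibers of the projective bundle $E'$ have a common numerical class $\ell$, and $K_{W_j} \cdot \ell < 0$. Since they cover $E'$, we have $s_*D' \cdot \ell \geqslant 0$ for every effective divisor $D'$ on $W$ not containing $\widetilde{E}$. Thus
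$$\lambda(D) = s_*p^*D \cdot \ell$$
has the second property. Finally, $K_W = p^*K_X + R$ with $R$ effective and $p$-exceptional. In particular $R$ does not contain $\widetilde{E}$, and $\lambda(K_X) = K_{W_j} \cdot \ell - s_*R \cdot \ell < 0$.
\end{proof}

\subsection{Non-uniruled varieties}
We keep the above notation, and denote by $\Gamma \subset \Bir(X)$ the kernel of the action on $N^1(X)/V$. In the following proof, the divisor $Z$ stands in for the negative part of the divisorial Zariski decomposition \cite{Bou04, Nak04}, and the choice of a maximal ratio is the device familiar from the negativity lemma.

\begin{proposition}\label{degree}
If $X$ is not uniruled, then the degree is bounded on $\Gamma$.
\end{proposition}

\begin{proof}
If $V = 0$, then $g^*H \equiv H$ for all $g \in \Gamma$. Otherwise choose $E_1, \ldots, E_m \in \EE$ whose classes span $V$, and let $\lambda_1, \ldots, \lambda_m$ be the forms given by Lemma \ref{form}. Fix a rational $\varepsilon > 0$ such that $\lambda_i(K_X + \varepsilon H) < 0$ for all $i$. By Theorem \ref{psef},
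$$K_X + \varepsilon H \equiv Z + D, \qquad Z = \sum_j a_jE_j,$$
where $a_j \geqslant 0$, and $D$ is effective and contains none of the $E_j$. As $\lambda_i(D) \geqslant 0$, we get $\lambda_i(Z) < 0$, and hence $a_i > 0$, for every $i$.

Let $g \in \Gamma$, and write $g^*H \equiv H + \sum_j b_jE_j$. Choose $i$ for which the ratio $t = b_i/a_i$ is largest. Then
\begin{equation}\label{key}
H + tZ \equiv g^*H + \sum_{j \neq i}(ta_j - b_j)E_j,
\end{equation}
and the coefficients in the sum are non-negative. If $H$ is general in its linear system, then $g^*H$ is effective and does not contain $E_i$. Applying $\lambda_i$ to \eqref{key} gives $\lambda_i(H) + t\lambda_i(Z) \geqslant 0$, whence
$$t \leqslant t_0 = \max_j \frac{\lambda_j(H)}{-\lambda_j(Z)}.$$
Intersecting \eqref{key} with $H^{n-1}$, we obtain $\deg(g) \leqslant (H + t_0Z) \cdot H^{n-1}$. This bound does not depend on $g$.
\end{proof}

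From here the argument is a standard one, cf.\ \cite{PS14} and \cite[Section 2]{Xu18}.

\begin{corollary}\label{NonUni}
Theorem \ref{Order} holds for non-uniruled smooth complex projective varieties.
\end{corollary}

\begin{proof}
By Proposition \ref{degree} and Theorem \ref{weil}, we have $\Gamma \subset \Aut(Y)$ for a projective variety $Y$ birational to $X$. Put $A = \Aut^0(Y)$, and let $G \subset \Bir(X)$ be finite. Apply (a) to the action of $G$ on $N^1(X)/V$ and to the action of $G \cap \Gamma$ on $N^1(Y)$. Together with (b), this shows that the index of $G \cap A$ in $G$ is at most a constant $c$ independent of $G$.

The orbits of a subgroup $\mathbb{G}_a$ or $\mathbb{G}_m$ of $A$ would make $Y$ uniruled, so $A$ is an abelian variety by (c). If the exponent of $G$ divides $N$, then $G \cap A$ consists of $N$-torsion points, and
$$|G| \leqslant c\,N^{2\dim A}.$$

It remains to see that $2\dim A \leqslant e(X)$. Let $A_y$ be the stabilizer of a point $y \in Y$. Its identity component is complete and connected, so its linear representations on the spaces $\OO_{Y,y}/\mathfrak{m}_y^j$ are trivial. Hence it acts trivially on $\OO_{Y,y}$, and so on $Y$. Thus $A_y$ is finite, and the orbit of $y$ is a closed subvariety of $Y$ isomorphic to the abelian variety $A/A_y$. Consequently either $\dim A \leqslant n-1$, or $\dim A = n$ and $Y \simeq A/A_y$.
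\end{proof}

\subsection{Rationally connected varieties}
Let $T_n(x_1, \ldots, x_n)$ be the homogeneous part of degree $n$ of the Todd series $\prod_{i=1}^n x_i/(1 - e^{-x_i})$, and let $\mu_n$ be the least common denominator of its coefficients. For curves, the next statement is the consequence of the Riemann--Hurwitz formula that $|G|$ divides $N \deg K_X$.

\begin{proposition}\label{todd}
Let $X$ be a smooth projective variety of dimension $n \geqslant 1$, and let $G \subset \Bir(X)$ be a finite group of exponent dividing $N$. Then $|G|$ divides $\mu_nN^n\chi(\OO_X)$.
\end{proposition}

\begin{proof}
Since $\chi(\OO_X)$ is a birational invariant of smooth projective varieties, we may assume that $G \subset \Aut(X)$. Take a transcendence basis $u_1, \ldots, u_n$ of $\CC(X)^G$. Over a dense invariant open set, the subbundles $\ker du_1 \cap \cdots \cap \ker du_i$ form an invariant complete flag in the tangent bundle $T_X$. Let $Y$ be the closure of the corresponding section of the flag bundle of $T_X$. Then $Y$ is a projective variety, possibly singular, with a $G$-action and an equivariant birational morphism $\sigma \colon Y \to X$. The tautological flag filters $\sigma^*T_X$, with $G$-linearized line bundles $L_1, \ldots, L_n$ as quotients. By Hirzebruch--Riemann--Roch on $X$ and the projection formula, $\chi(\OO_X)$ equals the intersection number $T_n(L_1, \ldots, L_n)$ on $Y$.

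Let $\pi \colon Y \to Y/G$ be the quotient map. We claim that $L_i^{\otimes N} \simeq \pi^*M_i$ for a line bundle $M_i$ on $Y/G$; this is an easy case of Kempf's descent lemma. The stabilizer of a point $y$ acts on the fiber of $L_i$ at $y$ by $N$-th roots of unity, hence trivially on the fiber of $L_i^{\otimes N}$. So $L_i^{\otimes N}$ has an invariant nowhere vanishing section over the orbit of $y$. Extend it to an invariant affine neighborhood and average over $G$. The result is an invariant trivialization near the orbit. The transition functions between such trivializations are invariant, and they define $M_i$.

Since $\pi$ has degree $|G|$, we conclude that
$$\mu_nN^n\chi(\OO_X) = \mu_nT_n(\pi^*M_1, \ldots, \pi^*M_n) = |G| \cdot \mu_nT_n(M_1, \ldots, M_n).$$
The last factor is an integral combination of intersection numbers of line bundles on the projective variety $Y/G$, so it is an integer.
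\end{proof}

A smooth projective rationally connected variety has no nonzero holomorphic forms of positive degree \cite[IV.3.8]{Kol96}, so its structure sheaf has Euler characteristic $1$. This gives the following.

\begin{corollary}\label{RC}
Let $F$ be a smooth projective rationally connected variety of dimension $d \geqslant 1$. The order of a finite subgroup of $\Bir(F)$ of exponent dividing $N$ divides $\mu_dN^d$.
\end{corollary}

\subsection{The general case}
We now combine the two corollaries.

\begin{proof}[Proof of Theorem \ref{Order}]
Over $\CC$ we use induction on $n$, the case $n = 0$ being trivial. We may assume that $X$ is smooth and, by Corollary \ref{NonUni}, uniruled. Let $f \colon X \dashrightarrow B$ be as in Theorem \ref{mrc}, with general fiber of dimension $d \geqslant 1$. Denote by $G'$ and $G''$ the kernel and the image of $G \to \Bir(B)$. The exponents of both groups divide $N$.

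By induction, $|G''| \leqslant c(B)N^{2(n-d)}$. The finite group $G'$ acts regularly and freely on some dense open subset $U \subset X$. A general fiber $F$ of $f$ meets $U$, and $G'$ preserves $F \cap U$. So $G'$ embeds into $\Bir(F)$, and $|G'| \leqslant \mu_dN^d$ by Corollary \ref{RC}. The fiber may depend on $G$, but this bound does not. Therefore
$$|G| = |G'| \cdot |G''| \leqslant \mu_d\,c(B)\,N^{2n-d} \leqslant \mu_d\,c(B)\,N^{e(X)}.$$

Now let the ground field $k$ be any algebraically closed field of characteristic zero. If the theorem fails for $X$, there are finite groups $G_i \subset \Bir(X)$ of exponents dividing $N_i$ with $|G_i|/N_i^{e(X)} \to \infty$. The variety $X$ and the countably many elements of these groups are defined over a countable algebraically closed subfield $k_0 \subset k$, and $k_0$ embeds into $\CC$. The number $e(X)$ is unchanged by extensions of algebraically closed fields. Indeed, it only records the dimension and whether the Albanese morphism of a smooth projective model is birational, and this morphism commutes with such extensions. We thus obtain a counterexample over $\CC$, which is impossible.
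\end{proof}

\begin{remark}
Both exponents in Theorem \ref{Order} are optimal. An abelian variety of dimension $n$ carries a faithful action of $(\ZZ/N\ZZ)^{2n}$ for every $N$. The product of $\mathbb{P}^1$ with an abelian variety of dimension $n-1$ carries one of $(\ZZ/N\ZZ)^{2n-1}$.
\end{remark}

\begin{thebibliography}{BCHM10}

\bibitem[Bir21]{Bir21} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021), 347--405.

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Bou04]{Bou04} S.~Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004), 45--76.

\bibitem[BDPP13]{BDPP13} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

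\bibitem[Can14]{Can14} S.~Cantat, \emph{Morphisms between Cremona groups, and characterization of rational varieties}, Compos. Math. \textbf{150} (2014), 1107--1124.

\bibitem[Gol22]{Gol22} A.~Golota, \emph{Finite abelian subgroups in the groups of birational and bimeromorphic selfmaps}, arXiv:2205.00607.

\bibitem[Hau19]{Hau19} O.~Haution, \emph{Fixed point theorems involving numerical invariants}, Compos. Math. \textbf{155} (2019), 260--288.

\bibitem[Hau26]{Hau26} O.~Haution, \emph{Essential $p$-dimension and Chern numbers}, arXiv:2608.08877.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KZ24]{KZ24} J.~Koll\'ar, Z.~Zhuang, \emph{Essential dimension of isogenies}, arXiv:2402.15362.

\bibitem[Mun21]{Mun21} I.~Mundet i Riera, \emph{Discrete degree of symmetry of manifolds}, arXiv preprint, 2021.

\bibitem[Nak04]{Nak04} N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, Math. Soc. Japan, 2004.

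\bibitem[PS14]{PS14} Yu.~Prokhorov, C.~Shramov, \emph{Jordan property for groups of birational selfmaps}, Compos. Math. \textbf{150} (2014), 2054--2072.

\bibitem[PS16]{PS16} Yu.~Prokhorov, C.~Shramov, \emph{Jordan property for Cremona groups}, Amer. J. Math. \textbf{138} (2016), 403--418.

\bibitem[Ser07]{Ser07} J.-P.~Serre, \emph{Bounds for the orders of the finite subgroups of $G(k)$}, in: Group representation theory, EPFL Press, 2007, 405--450.

\bibitem[Wei55]{Wei55} A.~Weil, \emph{On algebraic groups of transformations}, Amer. J. Math. \textbf{77} (1955), 355--391.

\bibitem[Xu18]{Xu18} J.~Xu, \emph{Finite $p$-groups of birational automorphisms and characterizations of rational varieties}, arXiv:1809.09506.

\bibitem[Xu20]{Xu20} J.~Xu, \emph{A remark on the rank of finite $p$-groups of birational automorphisms}, arXiv:1912.10865.

\bibitem[Yan24]{Yan24} S.~Yang, \emph{A regularization theorem for bounded-degree self-maps}, arXiv:2403.07394.

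\end{thebibliography}

\end{document}
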